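\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{On the sharp form of Pyber's base size conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

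\begin{abstract}
The base size $b(G)$ of a finite permutation group $G$ is the least number of points whose pointwise stabilizer is trivial. Pyber's conjecture, now a theorem, bounds $b(G)$ by a constant multiple of $\log|G|/\log n$ when $G$ is primitive of degree $n$. Its strongest known form, due to Halasi, Liebeck and Mar\'oti, is $b(G)\leqs 2\log|G|/\log n+24$. We show that the additive term can be deleted whenever $b(G)\geqs 20$, and that the resulting inequality is best possible for each such value of $b(G)$. For the remaining groups we reduce the additive term to $9$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{base} for a permutation group $G$ of finite degree $n\geqs 2$ is a set of points that no nontrivial element of $G$ fixes pointwise, and the \emph{base size} $b(G)$ is the least cardinality of such a set. Put
$$\ell(G)=\frac{\log|G|}{\log n}.$$
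Counting the images of a base gives $\ell(G)\leqs b(G)$. In 1993, Pyber \cite{Pyber} conjectured that $b(G)\leqs c\,\ell(G)$ for all primitive groups $G$, with $c$ an absolute constant. The conjecture has since been proved and made explicit, in the following stages.
\begin{itemize}\addtolength{\itemsep}{0.3\baselineskip}
\item[(i)] Burness and Seress \cite{BS} treated the non-affine groups, building on earlier work on almost simple and diagonal groups such as \cite{LS99,Fawcett}.
\item[(ii)] Duyan, Halasi and Mar\'oti \cite{DHM} completed the affine case, which had been settled for primitive linear groups by Liebeck and Shalev \cite{LS02}. They obtained $b(G)<45\,\ell(G)+c$.
\item[(iii)] Halasi, Liebeck and Mar\'oti \cite{HLM} proved that $b(G)\leqs 2\ell(G)+24$, and that the coefficient $2$ cannot be lowered.
\end{itemize}

As far as we know, (iii) is the best general bound in the literature. Our main result is the following.

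\begin{theorem}\label{t:main}
Every finite primitive permutation group $G$ satisfies
\begin{equation}\label{e:main}
b(G)\leqs\max\{2\ell(G),\ \ell(G)+10\}.
\end{equation}
\end{theorem}

Since $\ell(G)\geqs 1$, and the first term in the maximum is the larger one once $\ell(G)\geqs 10$, this has an immediate consequence.

\begin{corollary}\label{c:main}
Let $G$ be a primitive group of degree $n$. If $b(G)\geqs 20$, then
\begin{equation}\label{e:sharp}
b(G)\leqs 2\,\frac{\log|G|}{\log n}.
\end{equation}
In all cases, $b(G)\leqs 2\ell(G)+9$ and $b(G)\leqs 11\,\ell(G)$.
\end{corollary}

The inequality \eqref{e:sharp} is optimal for each individual value of the base size.

\begin{theorem}\label{t:inf}
For every integer $b\geqs 3$ there are primitive groups $G$ with $b(G)\geqs b$ and $\ell(G)$ arbitrarily close to $b/2$. If $b\geqs 20$, then
$$\inf\{\ell(G): G\mbox{ is primitive and }b(G)=b\}=b/2.$$
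\end{theorem}

\begin{remk}
We expect \eqref{e:sharp} to hold for all primitive groups. It is trivial if $b(G)\leqs 2$, but we do not prove it for $3\leqs b(G)\leqs 19$. That range includes the assertion that an almost simple primitive group with $|G_\alpha|^3<|G|$ has base size two, and our methods do not address this (see \cite{Bur18} for a discussion of the base-two problem). Through the results quoted in Section \ref{s:prel}, our proofs depend on the classification of finite simple groups.
\end{remk}

The earlier proofs spend a bounded number of extra points at each of several stages. For classical groups, \eqref{e:sharp} leaves no room for even one extra point. Our main tool is Theorem \ref{t:rigid}, which constructs bases from linear maps into a formed space. It uses only as many maps as are needed to span the space, or a hyperplane in the orthogonal case. It also produces many regular orbits, and these allow us to pass to wreath products without loss. We apply it to subspace actions in Section \ref{s:as} and to affine groups in Section \ref{s:aff}. The other primitive groups are handled in Section \ref{s:pa}, and Theorem \ref{t:inf} is proved in Section \ref{s:ex}.

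\medskip

\noindent\textbf{Notation.} We write $[m]=\{1,\dots,m\}$. The letter $\omega$ denotes a generator of the multiplicative group of the field in question, and $\ee$ is the base of the natural logarithm $\ln$. Subrings contain the identity. For a linear group, $b(\cdot)$ refers to the action on vectors. Notation for classical groups follows \cite{KL}.

\section{Preliminaries}\label{s:prel}

\subsection{The O'Nan--Scott theorem}\label{ss:onan}

By \cite{LPS}, a primitive group $G$ is of one of the following kinds.
\begin{itemize}
\item[(I)] Affine: $G=V\rtimes H$, where $H\leqs{\rm GL}(V)$ is irreducible.
\item[(II)] ${\rm Soc}(L)^m\leqs G\leqs L\wr S_m$ in product action, where $m\geqs 1$, $L$ is primitive of almost simple or diagonal type, and $G$ is transitive on the $m$ coordinates.
\item[(III)] A twisted wreath product, whose socle is a regular nonabelian minimal normal subgroup.
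\end{itemize}
The case $m=1$ of (II) accounts for the almost simple and diagonal groups.

\subsection{Formed spaces}

Let $K$ be a finite field or the ring $\F_q\times\F_q$. A \emph{space} over $K$ is a free $K$-module of finite rank, and we call the rank its dimension. A \emph{formed space} is a space $U$ with a nondegenerate alternating, hermitian or quadratic form. We write $\beta$ for the associated sesquilinear form, and we set $\delta=1$ in the quadratic case and $\delta=0$ otherwise. We write $|K|=q^2$ in the hermitian case and $|K|=q$ in the others.

Over $\F_q\times\F_q$ we consider only the hermitian form on $U=U_0\oplus U_0^*$ given by evaluation, the involution of $K$ being the interchange of factors. If $\dim U=d\geqs 3$, its semisimilarities induce $\Aut({\rm L}_d(q))$. The nondegenerate and totally singular $s$-subspaces of $U$ correspond to the pairs of subspaces of $U_0$ of dimensions $s$ and $d-s$ that are complementary and incident, respectively.

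A formed space of dimension $d$ and Witt index $w$ satisfies $d\leqs 2w+2$. For $d\geqs 4$, the order formulae show that the associated simple group $T$ satisfies
\begin{equation}\label{e:order}
|T|>\begin{cases}
q^{d^2-3}&\mbox{if $T$ is linear or unitary,}\\
q^{d(d+1)/2}/4&\mbox{if $T$ is symplectic,}\\
q^{d(d-1)/2}/\kappa&\mbox{if $T$ is orthogonal,}
\end{cases}
\end{equation}
where $\kappa=2$ for $q$ even and $\kappa=8$ for $q$ odd.

\subsection{Known bounds}

The first statement combines the proof of Cameron's base size conjecture \cite{Bur07,BGS,BLS,BOW} with the description of the subspace actions in \cite[Section 4.1]{KL} and \cite[Chapter 8]{BHR}.

\begin{thm}\label{t:standard}
Let $L\leqs{\rm Sym}(\Gamma)$ be an almost simple primitive group with socle $T$ and $b(L)\geqs 8$. Up to permutation isomorphism, one of the following holds.
\begin{itemize}
\item[(a)] $L$ is $A_r$ or $S_r$, and $\Gamma$ is an orbit of subsets or partitions of $[r]$.
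\item[(b)] $T={\rm L}_d(q)$ and $\Gamma$ is the set of $s$-subspaces of $\F_q^d$, with $s\leqs d/2$.
\item[(c)] $L$ is induced by semisimilarities of a formed space $U$ of dimension $d\geqs 3$, and $\Gamma$ is a $T$-orbit of $s$-subspaces with $s\leqs d/2$. These are nondegenerate, or totally singular, or nonsingular $1$-spaces of a quadratic space with $q$ even. If $U$ is quadratic then $d\geqs 5$, and $d\geqs 7$ in the totally singular case.
\item[(d)] $T={\rm Sp}_d(q)$ with $q$ even and $d\geqs 4$, and $\Gamma$ is the set of quadratic forms of a given type that polarize to $\beta$.
\item[(e)] $T={\rm Sp}_4(2^f)$ with $f\geqs 2$, or $T={\rm P}\Omega_8^+(q)$. Here $T_\alpha$ is parabolic, and $L$ induces a symmetry of the Dynkin diagram of order $2$ or $3$, respectively.
\end{itemize}
\end{thm}

In (c), the orbit $\Gamma$ contains all subspaces isometric to any one of its members, unless $U$ is quadratic, $d=2s$ and the subspaces are totally singular.

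\begin{thm}\label{t:known}
The following statements hold.
\begin{itemize}
\item[(i)] {\rm \cite[Section 2.2]{HLM}} If $L=S_r$ acts primitively and faithfully on an orbit of partitions, then $b(L)\leqs\ell(L)+5$.
\item[(ii)] {\rm \cite{Fawcett}} If $L$ is primitive of diagonal type and its socle has two simple factors, then $b(L)\leqs 4$.
\item[(iii)] {\rm \cite[Theorem 1]{LL}} Let $L\leqs{\rm GL}_d(q)$, and suppose that the layer $E(L)$ is quasisimple and absolutely irreducible. Then $b(L)\leqs 6$, or $E(L)$ is an alternating group on its fully deleted permutation module, or $E(L)$ is a classical group with natural module of dimension $d$ over a subfield of $\F_q$.
\end{itemize}
\end{thm}

\subsection{Distinguishing numbers and product actions}

The \emph{distinguishing number} $D(P)$ of $P\leqs S_m$ is the least number of colors in a coloring of $[m]$ preserved by no nontrivial element of $P$.

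\begin{thm}\label{t:dist}
If $P\leqs S_m$ is transitive, then $D(P)\leqs 48|P|^{1/m}$ {\rm \cite[Theorem 1.2]{DHM}}. If $P$ is primitive and does not contain $A_m$, then $D(P)\leqs 4$ {\rm \cite{Seress,Dolfi}}.
\end{thm}

For the rest of this subsection, let $G$ be a permutation group of degree $n$ that preserves a product decomposition $\Gamma_1\times\cdots\times\Gamma_m$ and induces a transitive group $P$ on the coordinates. Let $L$ be the group induced on $\Gamma=\Gamma_1$ by the stabilizer of the first coordinate, and put $\gamma=|\Gamma|$. We may identify each $\Gamma_i$ with $\Gamma$ so that $G\leqs L\wr P$ (see \cite{Kovacs}).

Call a set of points a \emph{local base} if every element of $G$ that fixes these points and a coordinate $i$ acts trivially on $\Gamma_i$. Clearly there is a local base of size at most $b(L)$. Let $\rho_k(L)$ be the number of regular orbits of $L$ on $\Gamma^k$, and note that $\rho_{k+1}(L)\geqs\gamma\rho_k(L)$. Both parts of the next lemma are well known; see \cite{BS,DHM} and \cite{BC}.

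\begin{lem}\label{l:local}
If $G$ has a local base of size $c$, then
$$b(G)\leqs c+1+\log_\gamma 48+\frac{\log|P|}{\log n}.$$
If $\rho_k(L)\geqs D(P)$, then $b(G)\leqs k$.
\end{lem}

\begin{proof}
The sets $\Gamma_i$ can be identified with $\Gamma$ so that the stabilizer of the local base only permutes coordinates. A further $j$ points then amount to a coloring of $[m]$ with $\gamma^j$ colors. So $b(G)\leqs c+\lceil\log_\gamma D(P)\rceil$, and Theorem \ref{t:dist} gives the first claim. For the second, use regular orbits of $L$ on $\Gamma^k$ as the colors of a distinguishing coloring of $[m]$.
\end{proof}

\begin{defn}
For a real number $t\geqs 1$, the pair $(L,t)$ is \emph{good} if at least one of the following holds:
\begin{itemize}
\item[(G1)] $b(L)\leqs 9+\log_\gamma(t/48)$;
\item[(G2)] $t\geqs\gamma^{k/2}$ and $\rho_k(L)\geqs 48\gamma^{1/2}$ for some integer $k$.
\end{itemize}
\end{defn}

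\begin{prop}\label{p:good}
If $(L,t)$ is good and $|G|\geqs t^m|P|$, then $G$ satisfies \eqref{e:main}.
\end{prop}

\begin{proof}
We have $\ell(G)\geqs\log_\gamma t+\log|P|/\log n$. So if (G1) holds, Lemma \ref{l:local} gives $b(G)\leqs\ell(G)+10$. Suppose (G2) holds, and put $j=\lfloor 2\ell(G)\rfloor$. Then $j\geqs k$ and $t|P|^{1/m}<\gamma^{(j+1)/2}$, whence
$$D(P)\leqs 48\gamma^{(j+1-k)/2}\leqs\gamma^{j-k}\rho_k(L)\leqs\rho_j(L).$$
Thus $b(G)\leqs j$.
\end{proof}

\begin{lem}\label{l:crit}
The pair $(L,t)$ is good in each of the following cases:
\begin{itemize}
\item[(i)] $b(L)\leqs 9$ and $t\geqs 48$;
\item[(ii)] $\gamma\geqs 48$, $b(L)\leqs k$ and $t\geqs\gamma^{\min\{k-8,\,(k+2)/2\}}$;
\item[(iii)] $\gamma\geqs 48$, $b(L)\leqs k$, $t\geqs\gamma^{k/2}$, and either $k\leqs 16$ or $\rho_k(L)\geqs 48\gamma^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. In (ii), the bound $t\geqs\gamma^{k-8}$ gives (G1). The bound $t\geqs\gamma^{(k+2)/2}$ gives (G2), since $\rho_{k+2}(L)\geqs\gamma^2$. Part (iii) follows from (ii) if $k\leqs 16$, and is (G2) otherwise.
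\end{proof}

\subsection{Semilinear pairs}

Let $U$ and $Y$ be spaces over $K$ of dimensions $d$ and $s$. A \emph{semilinear pair} $(g,h)$ consists of bijections of $U$ and $Y$ that are semilinear with respect to the same automorphism of $K$. It acts on $\Hom_K(Y,U)$ by $\psi\mapsto g\psi h^{-1}$. The pair is \emph{scalar} if $g$ and $h$ are multiplication by the same unit of $K$, in which case it acts trivially.

The ring $\End_K(Y)$ has two generators $\theta_1,\theta_2$. If $K$ is a field, take $\omega E_{11}$ and the matrix $C$ of an $s$-cycle. If $K=\F_q\times\F_q$, take $(\omega E_{11},C)$ and $(C,\omega E_{11})$ when $s\geqs 2$, and take $(\omega,0)$ and $(0,\omega)$ when $s=1$. The following use of such generators is familiar from \cite{LS02,HLM}.

\begin{lem}\label{l:three}
Suppose $s\leqs d$, and let $\psi:Y\to Z$ be an isomorphism onto a subspace $Z$ of $U$. If $(g,h)$ fixes $\psi$, $\psi\theta_1$ and $\psi\theta_2$, then $h$ is a scalar $\lambda$, and $g$ is linear and equal to $\lambda$ on $Z$. Consequently there are $2+\lceil d/s\rceil$ maps that are simultaneously fixed only by scalar pairs.

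Dually, if $s\geqs d$, then three maps suffice to force $g$ to be a scalar, and $2+\lceil s/d\rceil$ maps suffice to force the pair to be scalar.
\end{lem}

\begin{proof}
The map $h$ commutes with $\theta_1$ and $\theta_2$, hence with $\End_K(Y)$, so it is a scalar $\lambda$. Then $g=\lambda$ on the image of every map that the pair fixes. Add $\lceil d/s\rceil-1$ maps whose images span $U$ modulo $Z$. The dual statement follows by transposing.
\end{proof}

\section{Almost simple groups}\label{s:as}

The aim of this section is the following result.

\begin{thm}\label{t:as}
If $L\leqs{\rm Sym}(\Gamma)$ is almost simple and primitive with socle $T$, then $(L,|T|)$ is good.
\end{thm}

By Lemma \ref{l:crit}(i), it is enough to consider cases (a)--(e) of Theorem \ref{t:standard}, and we are done whenever $b(L)\leqs 9$. By (G1), we are also done if $b(L)\leqs 10$ and $|T_\alpha|\geqs 48$.

\subsection{Rigid tuples}

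Let $X$ be a formed space. Let $E,E'\leqs X$ be totally singular subspaces that $\beta$ pairs perfectly, and let $\psi:Y\to E$ be an isomorphism. For any linear map $\chi:Y\to(E\oplus E')^\perp$, there is a linear map $f:Y\to E'$ such that $\psi+f+\chi$ has totally singular image. Indeed, as $f$ varies, $B(y,z)=\beta(\psi y,fz)$ runs through all sesquilinear forms on $Y$. Every quadratic, alternating or hermitian form on $Y$ can be written as $B(y,y)$, $B(y,z)-B(z,y)$ or $B(y,z)+\overline{B(z,y)}$, respectively, so we can cancel the form pulled back along $\chi$. We call $\psi+f+\chi$ a \emph{lift} of $\chi$.

\begin{thm}\label{t:rigid}
Let $X$ be a formed space of Witt index $w$, and let $Y$ be a space of dimension $s$, where $1\leqs s\leqs w$. Let $\mathcal G$ be the group of semilinear pairs $(g,h)$ on $(X,Y)$ in which $g$ is a semisimilarity. Suppose that
$$k\geqs 6\quad\mbox{and}\quad ks\geqs\dim X-\delta.$$
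Then there is a $k$-tuple of linear maps $Y\to X$ with totally singular images whose stabilizer in $\mathcal G$ consists of scalar pairs. If $w\geqs 2s$, then such tuples form at least $|K|^{2s^2(k-4)}$ orbits under $\mathcal G$.
\end{thm}

\begin{proof}
Choose perfectly paired totally singular $s$-spaces $E_1,E_1'$ with sum $X_1$, and isomorphisms $\psi_1:Y\to E_1$ and $\psi_2:Y\to E_1'$. If $w\geqs 2s$, choose a second such pair $E_2,E_2'\leqs X_1^\perp$ with sum $X_2$, and isomorphisms $\chi_3:Y\to E_2$ and $\chi_4:Y\to E_2'$. If $w<2s$, put $X_2=0$ and $\chi_3=\chi_4=0$. The maps
$$\psi_3=\psi_1\theta_1+\chi_3,\qquad\psi_4=\psi_1\theta_2+\chi_4$$
have totally singular images.

Let $X_3=(X_1\oplus X_2)^\perp$. If $\dim X_3\leqs(k-4)s$, put $Z=X_3$. This always happens when $w<2s$, since then $\dim X_3\leqs 2s$. Otherwise $X$ is quadratic and $\dim X_3=(k-4)s+1\geqs 3$. In that case $X_3$ contains a nonzero singular vector $v$, and we put $Z=X_3\cap v^\perp$. Choose maps $\zeta_5,\dots,\zeta_k:Y\to Z$ whose images span $Z$, and arbitrary maps $\eta_5,\dots,\eta_k:Y\to X_2$. For $i\geqs 5$, let $\psi_i$ be a lift of $\eta_i+\zeta_i$ with respect to $\psi_1$ and $E_1'$.

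Suppose $(g,h)\in\mathcal G$ fixes $\psi_1,\dots,\psi_4$. Then $g$ stabilizes $E_1$, $E_1'$ and $X_1^\perp$, so the pair fixes $\psi_1\theta_1$, $\psi_1\theta_2$, $\chi_3$ and $\chi_4$ separately. By Lemma \ref{l:three}, $h$ is a scalar $\lambda$. Hence $g$ is linear, equals $\lambda$ on $X_1\oplus X_2$, and stabilizes $X_3$. It follows that different choices of $(\eta_5,\dots,\eta_k)$ give tuples in different orbits. When $w\geqs 2s$ there are $|K|^{2s^2(k-4)}$ such choices.

If the pair also fixes $\psi_5,\dots,\psi_k$, then $g=\lambda$ on $Z$. We are done if $Z=X_3$. Otherwise $\lambda^{-1}g$ is an isometry fixing $v^\perp$ pointwise, so it has the form $x\mapsto x+c\beta(x,v)v$. This map changes the value of the quadratic form at $x$ by $c\beta(x,v)^2$, and so $c=0$.
\end{proof}

\subsection{Classical groups}

We begin with linear groups, using a variant of a construction in \cite[Section 3.1]{HLM}.

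\begin{lem}\label{l:lin}
The group ${\rm P\Gamma L}_d(q)$ has a base of size at most $\lfloor d/s\rfloor+5$ on $s$-subspaces, for $s\leqs d/2$. Theorem \ref{t:as} holds in case {\rm (b)}.
\end{lem}

\begin{proof}
Let $a=\lfloor d/s\rfloor$ and write $\F_q^d=U_1\oplus\cdots\oplus U_a\oplus R$, where each $U_i$ is a copy of one $s$-space $Y$. Take the $U_i$, the diagonal subspace $\{(y,\dots,y):y\in Y\}$, and the graphs of $\theta_1$ and $\theta_2$ in $U_1\oplus U_2$. By Lemma \ref{l:three}, a semilinear map $g$ stabilizing these is linear and scalar on $X=\bigoplus U_i$. Rescale so that $g=1$ on $X$.

Let $U'$ be the sum of $R$ and a subspace of $U_1$ of dimension $s-\dim R$. Let $U''$ be the sum of the graph of an injection $\phi:R\to U_2$ and a complement to $\phi(R)$ in $U_2$. Both are $s$-spaces supplementing $X$, and $U'\cap U''=0$. If $g$ stabilizes them, then the image of $g-1$ lies in both, so $g=1$.

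Allowing one more point for a graph automorphism, we get $b(L)\leqs a+6$ in case (b). So we may assume $a\geqs 4$. As $\gamma\leqs q^{ds}$, \eqref{e:order} gives $|T|/\gamma^{a-3}>q^{3ds-3}>48$, which is (G1).
\end{proof}

Now consider case (c). Until the end of the proof of Proposition \ref{p:small}, we exclude the totally singular $s$-subspaces of a quadratic space of dimension $2s$. Fix $Y\in\Gamma$. If $Y$ is nondegenerate, put $j=1$ and $X=Y^\perp$. Otherwise put $j=2$, choose $Y'\in\Gamma$ perfectly paired with $Y$, and put $X=(Y\oplus Y')^\perp$. Thus $X$ is a formed space of dimension $d-js$. Let $w$ be its Witt index.

Let $g$ be a semisimilarity stabilizing $Y$, and also $Y'$ if $j=2$. If $\psi:Y\to X$ has totally singular image, then its graph is isometric to $Y$ and so lies in $\Gamma$. The map $g$ sends this graph to the graph of $g\psi g^{-1}$. Note also that if $X\neq 0$ and $g$ is a scalar on $Y\oplus X$, then $g$ is a scalar on $U$, because $Y'$ is paired with $Y$.

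\begin{prop}\label{p:large}
If $w\geqs s$, then $b(L)\leqs\max\{8,\lceil(d-\delta)/s\rceil\}$ and $(L,|T|)$ is good.
\end{prop}

\begin{proof}
Put $k=\lceil(d-\delta)/s\rceil$. The bound on $b(L)$ follows from Theorem \ref{t:rigid}, applied with $\max\{6,k-j\}$ maps. So assume $k\geqs 10$. Then $\gamma\geqs 48$, and we verify the conditions of Lemma \ref{l:crit}(iii).

We have $\gamma\leqs c^s|K|^{s(d-s)}$, where $c=5/3$ in the quadratic case and $c=2$ otherwise. If $K$ is a field, this holds because $U$ has at most $|K|^{s(d-s)}\prod_{i=1}^s(1-|K|^{-i})^{-1}$ subspaces of dimension $s$. The one exception is the quadratic case with $(s,q)=(1,2)$, where we use $\gamma\leqs 2^{d-1}+2^{d/2-1}$. For $K=\F_q\times\F_q$, it follows from the same estimate by counting pairs.

Now $ks\leqs d+s-1-\delta$. If $\delta=0$, we obtain
$$\gamma^k\leqs 2^{d+s-1}|K|^{d(d-1)-s(s-1)}\leqs 2^d|K|^{d(d-1)}\leqs|T|^2$$
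by \eqref{e:order}, since $d\geqs 10$. If $\delta=1$, then $d\geqs 11$. Using $s^2-2s\geqs s-2$, we obtain
$$\gamma^k\leqs(5/3)^{d+s-2}q^{(d-s)(d+s-2)}\leqs\Big(\frac{5}{3q}\Big)^{d+s-2}q^{d(d-1)}\leqs|T|^2,$$
because $(6/5)^{10}>4$ and $(9/5)^{10}>64$.

Finally, suppose $k\geqs 17$. Then $w\geqs 2s$ and $d-s\leqs ks$, so Theorem \ref{t:rigid} gives
\[\rho_k(L)\geqs|K|^{2s^2(k-6)}\geqs|K|^{s^2(k+13)/2}\geqs 48\gamma^{1/2}.\qedhere\]
\end{proof}

\begin{prop}\label{p:small}
If $w<s$, then $(L,|T|)$ is good. Moreover, $b(L)\leqs 9$ if $Y$ is totally singular.
\end{prop}

\begin{proof}
Here $\dim X\leqs 2s$, and $Y$ is nondegenerate or totally singular. If $K=\F_q\times\F_q$, then $d<4s$. Lemma \ref{l:lin}, with one more point for a graph automorphism, then gives $b(L)\leqs 9$. So let $K$ be a field.

\case{1}{$Y$ is nondegenerate, or $(s,w)=(2,1)$.}%
The conditions on $d$ in Theorem \ref{t:standard}(c) give $w\geqs 1$, and we have $s\leqs 2w+2$. Let $E,E'\leqs X$ be perfectly paired totally singular $w$-spaces. By Lemma \ref{l:three}, the graphs of $2+\lceil s/w\rceil$ maps $Y\to E$ force $g$ to be a scalar on $Y\oplus E$. The space $X$ is spanned by $E$, $E'$ and the images of $\lceil 2/w\rceil$ lifts $E\to X$. Each of these is totally singular and is the image of a map from $Y$. Hence
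$$b(L)\leqs j+3+\lceil s/w\rceil+\lceil 2/w\rceil.$$
This is at most $9$ unless $(s,w)=(4,1)$. In that case it is $10$, and $|T_\alpha|\geqs 48$ because $X$ is a quadratic $4$-space of minus type.

\case{2}{$Y$ is totally singular and $(s,w)\neq(2,1)$.}%
If $s=1$, then $U$ is hermitian of dimension $3$. Then $Y$, $Y'$ and the images of lifts of $\chi$ and $\omega\chi$ form a base, for any nonzero $\chi:Y\to X$. So assume $s\geqs 2$, and note that $s\geqs 3$ if $U$ is quadratic.

Rescale a hermitian form to make it skew-hermitian, and choose dual bases $(e_i)$ of $Y$ and $(f_i)$ of $Y'$. Call an $s\times s$ matrix $S$ \emph{admissible} if it is alternating, symmetric or hermitian, according as $U$ is quadratic, alternating or hermitian. For such $S$, the subspaces
$$Y(S)=\Big\la e_i+\sum\nolimits_u S_{iu}f_u: i\in[s]\Big\ra,\qquad Y'(S)=\Big\la f_i+\sum\nolimits_u S_{iu}e_u:i\in[s]\Big\ra$$
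are totally singular. Let $N$ be the admissible matrix with $N_{i,i+1}=1$ for all $i<s$ and no other nonzero entries on or above the diagonal. Let $S$ be admissible with first row $(0,\omega,1,0,\dots,0)$ if $s\geqs 3$, and $(1,\omega)$ if $s=2$. Suppose that $g$, with associated field automorphism $\sigma$, stabilizes
\begin{equation}\label{e:seven}
Y,\quad Y',\quad Y(N),\quad Y'(N),\quad Y(S),\quad\la f_1,e_2,\dots,e_s\ra,\quad\la e_1,f_2,\dots,f_s\ra.
\end{equation}
Taking intersections, we see that $g$ stabilizes $\la e_1\ra$ and $\la f_1\ra$. After rescaling, $ge_1=e_1$ and $gf_1=\mu f_1$ for some $\mu$. Also $g$ commutes with the maps $e_i\mapsto f_{i+1}\pm f_{i-1}$ and $f_i\mapsto e_{i+1}\pm e_{i-1}$ defined by $N$. By induction, $g$ fixes $e_1,f_2,e_3,\dots$ and multiplies $f_1,e_2,f_3,\dots$ by $\mu$. The first row of $S$ now forces $\mu=1$ and $\sigma=1$, so $g$ is trivial on $Y\oplus Y'$. Finally, add the images of lifts of two maps $Y\to X$ whose images span $X$. This gives a base of size at most $9$.
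\end{proof}

\begin{prop}\label{p:spin}
Theorem \ref{t:as} holds in case {\rm (c)} if $U$ is quadratic, $d=2s\geqs 8$ and the members of $\Gamma$ are totally singular.
\end{prop}

\begin{proof}
Recall that two maximal totally singular subspaces lie in the same $T$-orbit if and only if their intersection has even codimension in each. If $s$ is even, the first five subspaces in \eqref{e:seven} lie in $\Gamma$. Replace the sixth by the two subspaces obtained from $Y$ by exchanging $e_1,e_u$ for $f_1,f_u$, where $u=2,3$. These lie in $\Gamma$, and their common intersection with $Y'$ is $\la f_1\ra$. Treating the seventh in the same way gives $b(L)\leqs 9$.

If $s$ is odd, write $U=\la e_0,f_0\ra\perp U'$, where $e_0,f_0$ is a hyperbolic pair. Take nine members $\la e_0\ra\oplus M$ of $\Gamma$, with $M$ running through the base just constructed in $U'$. A semisimilarity $g$ stabilizing them stabilizes $\la e_0\ra$. It is linear, and after rescaling it is trivial on $e_0^\perp/\la e_0\ra$. Add two members $\la f_0\ra\oplus M'$ and $\la f_0\ra\oplus M''$, where $U'=M'\oplus M''$. Then $g$ stabilizes $\la f_0\ra$, so it is trivial on $U'$. One more member, containing $e_0+e_1$ and $f_0-f_1$ for a hyperbolic pair $e_1,f_1$ in $U'$, forces $g=1$.

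Thus $b(L)\leqs 12$. Now $s\geqs 5$ and $\gamma=\prod_{i=1}^{s-1}(q^i+1)<2.4\,q^{s(s-1)/2}$. So \eqref{e:order} gives $|T|/\gamma^3>q^{s(s+1)/2}/111>48$, and (G1) holds.
\end{proof}

\begin{prop}
Theorem \ref{t:as} holds in cases {\rm (d)} and {\rm (e)}.
\end{prop}

\begin{proof}
In (d), fix $Q\in\Gamma$. The stabilizer $L_Q$ consists of $\sigma$-semilinear maps $g$ with $Q(gx)=Q(x)^\sigma$, for varying field automorphisms $\sigma$. If $Q(v)=0$, then $Q_v=Q+\beta(v,\cdot)^2$ lies in $\Gamma$, and $g$ sends $Q_v$ to $Q_{gv}$. Apply Theorem \ref{t:rigid} to the quadratic space defined by $Q$, with $Y=\F_q$ and the pairs $(g,\sigma)$. This gives $b(L)\leqs\max\{7,d\}$, so assume $d\geqs 10$. Then $48\leqs\gamma\leqs q^d$ and $|T|\geqs\gamma^{d/2}$. For $d\geqs 17$ we also have $\rho_d(L)\geqs q^{2(d-5)}\geqs 48\gamma^{1/2}$. So Lemma \ref{l:crit}(iii) applies.

In (e), let $L_0\leqs L$ be the subgroup induced by semisimilarities, which has index at most $3$. There is an $L_0$-equivariant map from $\Gamma$ onto the set of totally singular $s$-subspaces, where $s=1$ for ${\rm Sp}_4(q)$ and $s\in\{2,3\}$ for ${\rm P}\Omega_8^+(q)$. The base size bounds in Propositions \ref{p:large} and \ref{p:small} did not use primitivity, so $b(L_0)\leqs 9$. Hence $b(L)\leqs 10$, and $|T_\alpha|\geqs 48$.
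\end{proof}

\subsection{Alternating groups}

It remains to treat case (a). For partitions we have $\gamma\geqs 10$, so (G1) follows from Theorem \ref{t:known}(i). For subsets we use a criterion that comes from the work of Halasi \cite{Halasi} and of del Valle and Roney-Dougal \cite{dVRD}. We include its short proof.

\begin{lem}\label{l:sets}
Let $1\leqs s\leqs r/2$. If there are $r$ distinct subsets of $[k]$ whose sizes sum to at most $ks$, then $S_r$ has a base of size at most $k$ on $s$-subsets.
\end{lem}

\begin{proof}
In a family closed under supersets, each point lies in at least half of the members. So while the sum is less than $ks$, we can enlarge some member by one point and keep the members distinct. We may therefore assume that the sum is $ks$. If a point $x$ lies in more than $s$ members and a point $y$ in fewer than $s$, then we can replace $x$ by $y$ in some member and again keep the members distinct. Eventually each point lies in exactly $s$ members. Identify the family with $[r]$. The points of $[k]$ then define $k$ subsets of size $s$ that separate the elements of $[r]$.
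\end{proof}

\begin{prop}
Theorem \ref{t:as} holds if $T=A_r$ acts on $s$-subsets, where $s\leqs r/2$.
\end{prop}

\begin{proof}
Let $b$ be the base size of $S_r$ in this action. Lemma \ref{l:sets} gives $b\leqs r-1$. We may assume $b\geqs 10$, so $r\geqs 11$. Note that $|T|\geqs(r/\ee)^r\geqs r^{(r+1)/2}$. If $s=1$, then (G1) holds for $r\leqs 13$. For $r\geqs 14$, (G2) holds with $k=r+1$, since $\rho_{r+1}(L)\geqs r^2$.

Let $s\geqs 2$, so $\gamma\geqs 55$. Put $k=b-1\geqs 9$ and $\mu=\min\{k-7,(k+3)/2\}$, and note that $\mu\leqs 10k/17<0.6k$. By Lemma \ref{l:crit}(ii), it suffices to show that
\begin{equation}\label{e:want}
r(\ln r-1)\geqs\mu\ln\gamma.
\end{equation}
Since $\gamma\leqs 2^r$, we may assume that $r<\ee\cdot 2^\mu$, and in particular $r<2^k$. Take $r$ distinct subsets of $[k]$ of least possible total size, and let $j$ be the size of the largest. As $b>k$, Lemma \ref{l:sets} gives
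\begin{equation}\label{e:sj}
jr-\Sigma_j>ks,\qquad\mbox{where }\ \Sigma_j=\sum_{i<j}(j-i)\binom ki\geqs\binom{k+2}{j-1}.
\end{equation}
If $j=1$ the total size is at most $k$, so $j\geqs 2$.

\case{1}{$j=2$.}%
Here \eqref{e:sj} reads $2r\geqs k(s+1)+3$. Put $u=r/\mu$. As $\gamma\leqs r^s/s!$, it suffices to prove that
\begin{equation}\label{e:u}
(u-s)(\ln r-1)\geqs s-\ln s!.
\end{equation}
Treating $k\geqs 17$ and $k\leqs 16$ separately, we find that
$$u-s\geqs 1-\frac{1.5s}{\max\{\mu,10\}}\geqs 1-0.15s.$$

If $s\geqs 6$, the right side of \eqref{e:u} is negative, so we may assume $u<s$. Then $s\geqs 7$, $\mu<1.5s$ and $r<1.5s^2$, and hence
$$(s-u)(\ln r-1)\leqs(0.3s-2)\ln s\leqs s\ln s-2s+1\leqs\ln s!-s.$$

For $s=2,3,4,5$, the right side of \eqref{e:u} is less than $1.31$, $1.21$, $0.83$, $0.22$, respectively. If $k\geqs 12$, then $r\geqs 20,26,32,38$, and the left side exceeds $1.39$, $1.24$, $0.98$, $0.65$. If $k\leqs 11$, then $u\geqs 11(s+1)/8\geqs s+2$ and $r\geqs 15$, so the left side exceeds $3$.

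\case{2}{$j\geqs 3$.}%
Now $r>1+k+\binom k2\geqs 46>\ee\cdot 2^4$, so $k\geqs 12$. The entropy bound \cite[Chapter 10, Lemma 7]{MS} gives
$$\binom{k}{\lceil k/3\rceil}\geqs\frac{2^{0.918k}}{\sqrt{2k}}>\ee\cdot 2^{0.6k}>r,$$
and so $j\leqs\lceil k/3\rceil$. Put $x=ks/r$ and $\phi(y)=y\ln(\ee k/y)$. Then $\ln\gamma\leqs s\ln(\ee r/s)=r\phi(x)/k$, so \eqref{e:want} follows if $\ln r-1\geqs 0.6\,\phi(x)$.

Let $a=0.6\,\phi'(j)=0.6\ln(k/j)$, and note that $a\geqs 0.6\ln(13/5)>0.57$. By \eqref{e:sj} we have $r(j-x)>\Sigma_j$. Using the concavity of $\phi$, and then the inequality $y-\ln y\geqs 1$ with $y=a(j-x)$, we get
\begin{align*}
\ln r-1-0.6\,\phi(x)&\geqs\ln\Sigma_j-\ln(j-x)-1-0.6\,\phi(j)+a(j-x)\\
&\geqs\ln(a\Sigma_j)-0.6\,\phi(j).
\end{align*}
It remains to show that $a\Sigma_j\geqs(\ee k/j)^{0.6j}$.

If $j=3$, then $a>0.83$ and $\Sigma_3\geqs k(k+3)/2\geqs 1.02\,k^{1.8}$, while $(\ee/3)^{1.8}<0.84$. For $4\leqs j\leqs\lceil k/3\rceil$ we prove by induction that
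$$0.57\binom{k+2}{j-1}\geqs(\ee k/j)^{0.6j}.$$
For $j=4$ this holds because $0.095\,k^3\geqs 0.4\,k^{2.4}$. If $j<k/3$, then passing from $j$ to $j+1$ multiplies the right side by at most $(k/j)^{0.6}$. It multiplies the left side by $(k+3-j)/j>k/j-1\geqs(k/j)^{0.6}$.
\end{proof}

This completes the proof of Theorem \ref{t:as}.

\section{Product-type groups and twisted wreath products}\label{s:pa}

\begin{thm}\label{t:nonaff}
Every non-affine primitive group $G$ satisfies \eqref{e:main}.
\end{thm}

\begin{proof}
First let $G$ be a twisted wreath product with socle $S^m$, where $S$ is simple. Identify the set of points with $S^m$. The group $L$ induced on one coordinate lies in the holomorph of $S$. Since $S$ is $2$-generated, $b(L)\leqs 3$. So $(L,|S|)$ is good, and Proposition \ref{p:good} applies.

Now let $G$ be as in Section \ref{ss:onan}(II). We take $L$ to be the group induced on one coordinate, which is primitive by \cite{Kovacs}. Then $|G|\geqs|{\rm Soc}(L)|^m|P|$. If $L$ is almost simple, or diagonal with two simple factors in its socle, then $(L,|{\rm Soc}(L)|)$ is good by Theorem \ref{t:as} or Theorem \ref{t:known}(ii). Again Proposition \ref{p:good} applies.

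So let $L$ be diagonal with socle $S^r$, where $r\geqs 3$. The points of $\Gamma$ are the classes $[x_1,\dots,x_r]$ of elements of $S^r$ under simultaneous left multiplication. The stabilizer of $[1,\dots,1]$ lies in $\Aut(S)\times S_r$. As in \cite{BS}, we consider the transitive group $R$ induced by $G$ on the set $[r]\times[m]$ of simple factors of its socle. Define $z$ by $|R|=|S|^{rmz}$. Then $\ell(G)\geqs 1+z$, and Theorem \ref{t:dist} gives $D:=D(R)\leqs 48|S|^z$.

Let $S=\la x,y\ra$. Take the three points all of whose coordinates equal $[1,\dots,1]$, $[x,1,\dots,1]$ and $[y,1,\dots,1]$, respectively, and let $G_0$ be their pointwise stabilizer. As $r\geqs 3$, we have $G_0\leqs S_{r-1}\wr S_m$, where $S_{r-1}$ fixes $1\in[r]$. In particular, $G_0$ embeds in $R$. Normalizing the first entry of each class to be $1$, we see that any $j$ further points amount to a coloring of $\{2,\dots,r\}\times[m]$ with $|S|^j$ colors.

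Let $\chi$ be a distinguishing coloring for $R$ with $D$ colors. Encode each color $\chi(1,i)$ as a pair $(a_i,b_i)$ of digits in base $\lceil\sqrt D\,\rceil$. Give $(2,i)$ the color $(\chi(2,i),0,a_i)$, and for $u\geqs 3$ give $(u,i)$ the color $(\chi(u,i),1,b_i)$. An element of $G_0$ preserving this coloring preserves $\chi$, and so is trivial. We have used at most $4D^{3/2}$ colors. Since $|S|\geqs 60$, it follows that
$$b(G)\leqs 4+\log_{60}(4\cdot 48^{3/2})+\tfrac32z<\tfrac32\ell(G)+5.$$
The right side is the average of the two terms in \eqref{e:main}.
\end{proof}

\section{Affine groups}\label{s:aff}

\begin{thm}\label{t:aff}
Every primitive affine group $G=V\rtimes H$ satisfies \eqref{e:main}.
\end{thm}

Here $V$ is a vector space over $\F_p$. We have $b(G)\leqs b(H)+1$ and $\ell(G)=1+\log|H|/\log|V|$.

\subsection{The primitive case}

Let $W$ be a finite $\F_p$-space and let $\A$ be a simple subring of $\End(W)$. Then $\A=\End_F(U)$ and $W\cong\Hom_F(Y,U)$, for some finite field $F$ and $F$-spaces $U$ and $Y$. We call $d=\dim U$ the \emph{degree} of $\A$ and $s=\dim Y$ its \emph{multiplicity}. By the Skolem--Noether theorem, $\Aut(\A)={\rm P\Gamma L}(U)$, and every element of ${\rm GL}(W)$ normalizing $\A$ is induced by a semilinear pair.

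Suppose $L\leqs{\rm GL}(W)$ normalizes $\A$. We say that $\A$ is \emph{natural} for $L$ if $d\geqs 8$, $s\leqs d$, and the image of $L$ in $\Aut(\A)$ is almost simple with socle $T$, where one of the following holds:
\begin{itemize}
\item $T$ is a classical group with natural module $U$, and $T\neq{\rm P}\Omega_8^+(q)$;
\item $T=A_r$, $F=\F_p$, and $U$ is the fully deleted permutation module.
\end{itemize}

The next result is a version of the structure theorems in \cite{LS02,HLM}, in the form that we need.

\begin{prop}\label{p:primlin}
If $L\leqs{\rm GL}(W)$ is irreducible and primitive, then either $b(L)\leqs 8$ or there is a natural subring for $L$.
\end{prop}

\begin{proof}
Every subring of $\End(W)$ normalized by $L$ is simple. Indeed, its radical is zero by irreducibility, and $W$ is a homogeneous module for it by primitivity. After adjoining scalars, it therefore suffices to prove the following statement, which we do by induction on $|\A|$.

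\medskip
\noindent\textbf{Claim.} \emph{Let $X$ be a space over $K=\F_q$, let $\A=\End_K(X)$, and let $K^*\leqs L\leqs{\rm \Gamma L}(X)$. Suppose that every subring of $\A$ normalized by $L$ is simple, and that $b(L)\geqs 9$. Then $\A$ contains a natural subring for $L$.}
\medskip

Suppose first that $L$ normalizes a proper subring $\A_1=\End_{K_1}(X_1)$ of $\A$ whose multiplicity $s_1$ is at most its degree. Let $L_1\leqs{\rm \Gamma L}(X_1)$ be the full preimage of the image of $L$ in $\Aut(\A_1)$. If $s_1=1$, then $L\leqs L_1$ and we are done by induction. So assume $s_1\geqs 2$.

Split a minimal base for $L_1$ into sets of at most $s_1$ vectors. Apply Lemma \ref{l:three} with $Z$ containing the first set, and use one further map for each other set. This gives $b(L)\leqs 2+\lceil b(L_1)/s_1\rceil$, so $b(L_1)>6s_1$. By induction, $\A_1$ contains a natural subring $\A_2$ for $L_1$, say of degree $d$ and of multiplicity $s_2$ in $X_1$. Lemma \ref{l:three} now gives $6s_1<2+\lceil d/s_2\rceil$, whence $s_1s_2\leqs d$. As $s_1s_2$ is the multiplicity of $\A_2$ in $X$, this subring is natural for $L$.

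From now on, assume that there is no such subring $\A_1$. Put $L^0=L\cap{\rm GL}(X)$. Adjoining $\omega v$ to a base for $L^0$ that contains $v\neq 0$ gives a base for $L$. So $b(L^0)\geqs 8$, and hence $\dim X\geqs 8$ and $L^0\neq K^*$.

Let $N/K^*$ be a minimal normal subgroup of $L/K^*$ contained in $L^0/K^*$. The subring generated by $N$ and its centralizer in $\End(X)$ both lie in $\A$, and both are normalized by $L$. The degree of each is the multiplicity of the other, so one of them equals $\A$. It is not the centralizer, since $N\neq K^*$. Thus $N$ is absolutely irreducible.

For $x\in{\rm GL}(X)$, let $c(x)$ be the codimension of its fixed space. We use two standard observations (compare \cite{GS,LS02}). First, $c([x,y])\leqs 2c(x)$. Second, if $c(x)\geqs c$ for all $1\neq x\in L^0$ and $|L^0|\leqs q^{kc}$, then the fixed spaces do not cover $X^k$, so $b(L^0)\leqs k$.

\case{1}{$N/K^*$ is abelian.}%
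Commutation defines a nondegenerate alternating form on $N/K^*$. So $|N/K^*|=r^{2a}$ and $\dim X=r^a$, for some prime $r$ dividing $q-1$, and $C_{L^0}(N/K^*)=N$. Hence
$$|L^0|\leqs(q-1)r^{2a}|{\rm Sp}_{2a}(r)|<q\,r^{2a^2+3a}.$$
Each nonscalar element of $N$ has eigenspaces of dimension at most $r^{a-1}$, and each $x\in L^0\setminus N$ has such an element as a commutator. So $c(x)\geqs r^{a-1}(r-1)/2$ for all $1\neq x\in L^0$.

If $r$ is odd, then $7r^{a-1}(r-1)/2\geqs 2a^2+3a+1$, so $b(L^0)\leqs 7$. Let $r=2$, so $a\geqs 3$. If $a=3$, any seven linearly independent vectors form a base for $L^0$. If $a\geqs 4$, then $q^{7\cdot 2^{a-2}-1}\geqs 2^{2a^2+3a}$ and $b(L^0)\leqs 7$, unless $(a,q)=(4,3)$. In that last case $L=L^0$, and $3^{31}>2^{44}$ gives $b(L)\leqs 8$. Each outcome is a contradiction.

\case{2}{$N/K^*$ is a product of $u\geqs 2$ nonabelian simple groups.}%
Here $L^0$ preserves a decomposition $X=X_1\otimes\cdots\otimes X_u$ with $\dim X_i=a\geqs 2$, permuting the factors. If $u=2$, then Lemma \ref{l:three}, with one more vector for the interchange of factors, gives $b(L^0)\leqs 4$.

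Let $u\geqs 3$. If $x=x_1\otimes\cdots\otimes x_u$ with $x_1$ nonscalar, then $c(x)\geqs a^{u-1}$, as one sees by triangularizing the other factors over $\overline K$. An element that moves the factor $X_i$ has a commutator of this form with a nonscalar element of ${\rm GL}(X_i)$. So $c(x)\geqs a^{u-1}/2$ for all $1\neq x\in L^0$. Since
$$\log_q|L^0|\leqs u(a^2-1)+1+\log_2u!\leqs 7a^{u-1}/2,$$
we get $b(L^0)\leqs 7$. This is again a contradiction.

\case{3}{$N/K^*$ is nonabelian simple.}%
By Theorem \ref{t:known}(iii), $N'$ is an alternating or classical group, and $X=U\otimes_FK$, where $U$ is its deleted or natural module over a subfield $F$. The subring generated by $N'$ is $\End_F(U)$. It has degree $d=\dim X\geqs 8$ and multiplicity $s=|K:F|$.

If $s>d$, then by Lemma \ref{l:three} there are three vectors whose stabilizer in $L^0$ centralizes $N'$. This stabilizer is trivial, a contradiction. So $s\leqs d$. If $N/K^*={\rm P}\Omega_8^+(F)$, then $b(L)\leqs 7$ by Theorem \ref{t:rigid} when $s=1$, and by Lemma \ref{l:three} when $s\geqs 2$. Hence $\End_F(U)$ is natural for $L$.
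\end{proof}

\subsection{The general case}

We now prove Theorem \ref{t:aff}. Choose a decomposition $V=W_1\oplus\cdots\oplus W_m$, with $m\geqs 1$, that is permuted transitively by $H$ and such that the group $L$ induced on $W=W_1$ is irreducible and primitive. We regard it as a product decomposition.

\begin{lem}\label{l:eight}
If $H$ has a local base of size at most $8$, then $b(G)\leqs\ell(G)+10$.
\end{lem}

\begin{proof}
We claim that there is a local base of size $c$ with $c+\log_{|W|}48\leqs 9$. This is clear if $|W|\geqs 48$. Otherwise take $c=\dim_{\F_p}W\leqs 5$, and use $\log_{|W|}48<5.6/c$. Lemma \ref{l:local} now gives $b(H)\leqs 10+\log|H|/\log|V|$.
\end{proof}

By Proposition \ref{p:primlin}, we may therefore assume that $L$ has a natural subring $\A_1=\End_F(U)$, of degree $d$. Let $\A_i\subseteq\End(W_i)$ be its conjugates under $H$. Let $T_i\cong T$ be the socle of the group induced on $\A_i$ by the stabilizer of $W_i$. Then $H$ acts on $T_1\times\cdots\times T_m$ by conjugation.

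Let $v_0\in V$ be a vector whose component in each $W_i\cong\Hom_F(Y,U)$ is injective. An element that stabilizes $W_i$ and centralizes $T_i$ acts trivially on $\A_i$, so it is induced on $W_i$ by a pair $(1,h)$. Hence:
\begin{equation}\label{e:v0}
\mbox{if $x\in H$ fixes $v_0$, stabilizes $W_i$ and centralizes $T_i$, then $x$ is trivial on $W_i$.}
\end{equation}

Let $M$ be minimal among the $H$-invariant subdirect subgroups of $T_1\times\cdots\times T_m$. By Scott's lemma \cite[p.328]{Scott}, $M=\prod_{I\in\mathcal I}T_I$, where $\mathcal I$ is a block system for $H$ on $[m]$ and $T_I$ is a full diagonal subgroup of $\prod_{i\in I}T_i$. This is similar to the use of linking factors in \cite{BS,DHM}, although we do not require $M$ to be a subgroup of $H$.

For $I\in\mathcal I$ put $W_I=\bigoplus_{i\in I}W_i$. For a block $J\subseteq\mathcal I$, let $W_J$ and $M_J$ be the corresponding sum and product. Let $H_J$ be the setwise stabilizer of $J$, and let $\bar H_J$ be its image in $\Aut(M_J)$. We identify $M_J$ with its group of inner automorphisms. Note that $M_J\leqs\bar H_J$ when $|J|=1$.

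\begin{prop}\label{p:notfull}
If $M\not\leqs\bar H_{\mathcal I}$, then $H$ has a local base of size at most $4$.
\end{prop}

\begin{proof}
Let $J$ be a block that is minimal subject to $M_J\not\leqs\bar H_J$, so $|J|>1$. The projections of $\bar H_J\cap M_J$ to the simple factors are normal subgroups, and they are conjugate under $H_J$. If they were nontrivial, the product of the $H$-conjugates of $\bar H_J\cap M_J$ would contradict the minimality of $M$. So $\bar H_J\cap M_J=1$.

Let $J_1,\dots,J_a$ be the translates within $J$ of a maximal proper subblock. Let $R$ be the primitive group induced on them, and let $B$ be the kernel of $\bar H_J\to R$. By the choice of $J$, the group $M_{J_u}$ is the unique minimal normal subgroup of $\bar H_{J_u}$, for each $u$. Suppose $B\neq 1$. Then its image in each $\bar H_{J_u}$ is a nontrivial normal subgroup, so contains $M_{J_u}$. A minimal normal subgroup of $B$ therefore maps into every $M_{J_u}$, and so lies in $\bar H_J\cap M_J=1$. This is absurd. Thus $\bar H_J\cong R$, and $\bar H_{J_1}$ is a quotient of a point stabilizer in $R$.

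We claim that $L$ has at least $D(R)$ orbits on $W^3$. It has at least $8$, so by Theorem \ref{t:dist} we may assume that $R$ contains $A_a$. Then $T\cong A_{a-1}$, so $T=A_r$ acts on its deleted module and $a=r+1$. For $0\leqs w\leqs r/4$, consider the vector of $U$ represented by $(1^w,(-1)^w,0^{r-2w})$, and take an element of $W=\Hom(Y,U)$ whose image it spans. These elements lie in distinct $L$-orbits, because $r-2w$ is the largest number of equal coordinates. As $(\lfloor r/4\rfloor+1)^3\geqs r+1$, the claim follows.

Use these orbits as the colors of a distinguishing coloring for $R$. In each $W_{J_u}$, place a triple from the appropriate orbit in a single summand $W_i$, and zeros in the others. We obtain three vectors of $W_J$ whose stabilizer in $H_J$ centralizes $M_J$. Do the same in every translate of $J$, and add $v_0$. By \eqref{e:v0}, the result is a local base.
\end{proof}

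\begin{prop}
If $M\leqs\bar H_{\mathcal I}$, then $G$ satisfies \eqref{e:main}.
\end{prop}

\begin{proof}
Fix $I\in\mathcal I$, and let $L_I$ be the group induced on $W_I$ by its stabilizer in $H$. Put $\gamma=|W_I|\geqs 2^8$ and $t=\gamma|T|$. If $P'$ is the group induced on $\mathcal I$, then $|G|\geqs t^{|\mathcal I|}|P'|$. By Proposition \ref{p:good} and Lemma \ref{l:eight}, it suffices to show that $(W_I\rtimes L_I,t)$ is good, or that $H$ has a local base of size at most $8$.

The diagonal group $T_I$ defines isomorphisms $T_i\to T_{i'}$ for $i,i'\in I$. Since $d\geqs 8$ and $T\neq{\rm P}\Omega_8^+(q)$, each of these is induced by a unique isomorphism $\A_i\to\A_{i'}$, or else $T$ is linear and it is induced by an anti-isomorphism (see \cite[Theorem 2.1.4]{KL}). Let $\A_I$ be the ring of tuples in $\prod_{i\in I}\A_i$ that are compatible with all the ring isomorphisms obtained in this way. It is normalized by $L_I$. It is isomorphic to $\A_1$ if no anti-isomorphism occurs, and to $\A_1\times\A_1^{\rm op}$ otherwise. In the latter case the two factors have the same multiplicity, since $L_I$ is transitive on $I$. Hence
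$$W_I\cong\Hom_K(Y_I,U_I),\qquad\mbox{where }(K,U_I)=(F,U)\ \mbox{ or }\ (F\times F,\,U\oplus U^*),$$
for some space $Y_I$ over $K$, say of dimension $s$. The group $L_I$ acts by semilinear pairs $(g,h)$ in which $g$ normalizes $T$.

If $s>d$, Lemma \ref{l:three} gives three vectors of $W_I$ whose stabilizer in $L_I$ is trivial on $\A_I$. Taking such vectors for every $I$ and adding $v_0$, we get a local base of size at most $4$, by \eqref{e:v0}. So assume $s\leqs d$. There are three cases.

\case{1}{$T={\rm L}_d(q)$ and $K=F$.}%
Lemma \ref{l:three} gives $b(W_I\rtimes L_I)\leqs d/s+4$. By \eqref{e:order} we have $t\geqs\gamma^{d/s}$, so (G1) holds.

\case{2}{$T=A_r$.}%
Here $r\geqs 9$, and $g=\lambda\pi$ with $\lambda\in\F_p^*$ and $\pi\in S_r$. By Lemma \ref{l:three}, three vectors allow us to take $h=1$. Add two maps whose images contain $(1,-1,0,\dots,0)$ and $(1,0,-1,0,\dots,0)$, respectively. These force $\lambda=1$ and $\pi(1)=1$.

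A $j$-tuple of vectors of $W_I$ is given by a function $[r]\to(Y_I^*)^j$ with sum zero, and it determines this function up to an additive constant. For $j=\lceil\log_{p^s}r\rceil$, choose such a function that is injective on $\{2,\dots,r\}$. As $\pi$ fixes $1$, this forces $\pi=1$. Therefore $b(W_I\rtimes L_I)\leqs 7+\log_{p^s}r$. On the other hand, $48\leqs\gamma\leqs p^{sr}$ and $|T|\geqs(r/\ee)^r$, so
$$\log_\gamma(t/48)\geqs\log_{p^s}(r/\ee)>\log_{p^s}r-2.$$
Thus (G1) holds.

\case{3}{$U_I$ is a formed space.}%
Now $g$ is a semisimilarity. If the Witt index of $U_I$ is less than $s$, then $d\leqs 2s$ and Lemma \ref{l:three} gives $b(L_I)\leqs 4$. Otherwise Theorem \ref{t:rigid} gives $b(L_I)\leqs\max\{6,k\}$, where $k=\lceil(d-\delta)/s\rceil$. By Lemma \ref{l:crit}(i), we may assume that $k\geqs 9$ and $b(L_I)\leqs k$.

Since $(k-1)s\leqs d-1-\delta$, \eqref{e:order} gives
$$\gamma^{k-1}\leqs|K|^{d(d-1-\delta)}\leqs|T|^2.$$
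So $t\geqs\gamma^{(k+1)/2}$. Finally, suppose $k\geqs 16$. Then the Witt index is at least $2s$ and $d\leqs ks+1$, so Theorem \ref{t:rigid} gives
$$\rho_{k+1}(W_I\rtimes L_I)=\rho_k(L_I)\geqs|K|^{2s^2(k-4)}\geqs|K|^{s^2(k+13)/2}\geqs 48\gamma^{1/2}.$$
Hence Lemma \ref{l:crit}(iii) applies, with $k+1$ in place of $k$.
\end{proof}

Together with Lemma \ref{l:eight} and Proposition \ref{p:notfull}, this proves Theorem \ref{t:aff}. Theorem \ref{t:main} now follows from Theorems \ref{t:nonaff} and \ref{t:aff}.

\section{Sharpness}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:inf}]
Fix $b\geqs 3$. For $s\geqs 1$, put $q=3^s$ and $d=(b-2)s+2$, and let $U$ be a quadratic space of dimension $d$ over $\F_3$. Let $H$ be the group generated by ${\rm O}(U)$ and $\F_q^*$, acting on $V=U\otimes\F_q$. The ring generated by $H$ is $\End_{\F_q}(V)$, so $H$ is irreducible over $\F_3$ and $G=V\rtimes H$ is primitive.

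Any $b-2$ vectors of $V$ lie in $Z\otimes\F_q$, for some subspace $Z\leqs U$ of dimension $d-2$. If $Z^\perp$ contains a nonsingular vector, then the reflection in that vector fixes $Z$ pointwise. Otherwise $Z^\perp=\la u,v\ra$ is totally singular, and $x\mapsto x+\beta(x,u)v-\beta(x,v)u$ is a nontrivial isometry fixing $Z$ pointwise. Hence $b(H)\geqs b-1$ and $b(G)\geqs b$. As $s\to\infty$,
$$\ell(G)=1+\frac{d(d-1)/2+s+O(1)}{ds}\longrightarrow\frac b2.$$

Now let $b\geqs 20$. For large $s$, Corollary \ref{c:main} gives $b(G)\leqs 2\ell(G)<b+1$, so $b(G)=b$. The infimum is therefore at most $b/2$, and the same corollary shows that it is at least $b/2$.
\end{proof}

\end{document}
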